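\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{The fractional Nirenberg problem without non-degeneracy conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Li and Xiong proved compactness and existence for the fractional Nirenberg problem of order $2\sigma$ when the prescribed function $K$ is flat and has a non-degenerate normal form at each critical point. We remove the normal form, the non-degeneracy conditions and the upper bound on the flatness order at all sufficiently flat critical points near which $K$ is real analytic or of finite type. Compactness and a degree formula then hold for every $\sigma$ outside a finite set of rational numbers. On $\St$ this applies to every nonconstant positive analytic $K$. For Morse functions on $\St$ no $\sigma$ is excluded, and we find the sharp regularity for compactness.
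\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<\sigma<n/2$. Given a positive function $K$ on the unit sphere $\Sn$, the fractional Nirenberg problem asks for a solution of
\be\label{main}
P_\sigma v=c(n,\sigma)Kv^{\frac{n+2\sigma}{n-2\sigma}},\quad v>0\quad\mbox{on }\Sn .
\ee
Here $P_\sigma$ is the conformally covariant operator which corresponds to $(-\Delta)^\sigma$ under stereographic projection, and $c(n,\sigma)=P_\sigma(1)$. Its inverse has kernel $c|\xi-\zeta|^{2\sigma-n}$ with $c>0$. Every solution obeys the Kazdan--Warner identity
\be\label{KW}
\int_{\Sn}(XK)\,v^{\frac{2n}{n-2\sigma}}=0\quad\mbox{for all conformal Killing fields }X;
\ee
see \cite{JLX1,JLX3}.

Call a critical point $\xi$ of $K\in C^1(\Sn)$ a \emph{model point} if, in some normal coordinates at $\xi$,
\be\label{model}
K(y)=K(0)+\sum_{j=1}^na_j|y_j|^\beta+R(y),\qquad 1<\beta<n,\quad a_j\ne0,\quad \sum_{j=1}^n a_j\neq0,
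\ee
with $|\nabla R|=o(|y|^{\beta-1})$. Let $i(\xi)$ be the number of negative $a_j$. For $\sigma\in(0,1)$, Jin, Li and Xiong \cite[Theorem 1.2]{JLX2} considered functions all of whose critical points are model points with $\beta>n-2\sigma$, with corresponding bounds on higher derivatives. They showed that the set of solutions of \eqref{main} is compact, and that it is nonempty if
\be\label{BC}
\sum_{\xi:\ \sum a_j(\xi)<0}(-1)^{n-i(\xi)}\neq1 .
\ee
Our aim is to allow critical points which have no normal form, have arbitrarily high order, and need not be isolated.

\begin{defn}
Let $Z$ be the compact set of those critical points of $K\in C^1(\Sn)$ which are not model points. We say that $K$ is tame if, in coordinates centered at any point of $Z$, either $K$ is real analytic near $0$, or $K$ is $C^\infty$ near $0$ and of finite type, that is, $|\nabla K(y)|\ge c|y|^N$ for some $c,N>0$.
\end{defn}

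We keep the flatness condition of \cite{Li95,JLX1,JLX3}. For a non-integer $\gamma>1$, $K$ satisfies $(*)_\gamma$ on an open set if it is $C^\gamma$ there and
\[
|\nabla^jK|\le C|\nabla K|^{\frac{\gamma-j}{\gamma-1}}\quad\mbox{for all integers }2\le j<\gamma .
\]
The condition becomes weaker as $\gamma$ decreases, and for $\gamma<2$ it only says that $K\in C^\gamma$. Our hypothesis is
\begin{itemize}
\item[$(F_\sigma)$] $K$ satisfies $(*)_\gamma$ on $\Sn$ for some $\gamma>n-2\sigma$, and near $Z$ for some $\gamma>\frac{n+2\sigma}2$. If $\sigma\le\frac12$, then $K\in C^{1,1}(\Sn)$.
\end{itemize}
The requirement near $Z$ follows from the one on $\Sn$ when $n\geq 6\sigma$.

The sum in \eqref{BC} is replaced by the following count. Extend $K$ to the unit ball $B\subset\R^{n+1}$ by
\[
\Phi(z)=\frac1{|\Sn|}\int_{\Sn}K(\zeta)\Big(\frac{1-|z|^2}{|\zeta-z|^2}\Big)^n\ud\zeta ,
\]
and for $0<r<1$ put
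\[
\Phi_r(\zeta)=\Phi(r\zeta),\qquad \Omega_r=\{\zeta\in\Sn:\ \pa_r\Phi(r\zeta)>(1-r)^{n+2\sigma-1}\}.
\]
Let $\Ind_\sigma(K)$ be the Poincar\'e--Hopf index of the vector field $-\nabla\Phi_r$ in $\Omega_r$, for $r$ close to $1$. Write $P=P_\sigma/c(n,\sigma)$.

\begin{thm}\label{thm1}
Let $K$ be positive, nonconstant and tame. There is a finite set $\E(K)$ of rational numbers such that the following holds for every $\sigma\in(0,n/2)\setminus\E(K)$ for which $K$ satisfies $(F_\sigma)$.

\emph{(i)} There is $C=C(n,\sigma,K)$ such that $1/C<v<C$ for all solutions of \eqref{main}.

\emph{(ii)} $\Ind_\sigma(K)$ is well defined and independent of $r$ close to $1$, and
\be\label{degree}
\deg\big(v-P^{-1}(Kv^{\frac{n+2\sigma}{n-2\sigma}}),\ \{v\in C(\Sn):1/C<v<C\},\ 0\big)=\Ind_\sigma(K)-1 .
\ee
In particular, \eqref{main} has a solution if $\Ind_\sigma(K)\neq1$.

If $Z=\emptyset$, then $\E(K)=\emptyset$ and $\Ind_\sigma(K)$ is the sum in \eqref{BC}.
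\end{thm}

Bounds in $C^2$ follow from (i) by the Schauder estimates of \cite{JLX3}. The theorem allows, for example, any smooth germ whose leading term is a homogeneous polynomial with an isolated critical point, of any degree $\beta>\max\{n-2\sigma,\frac{n+2\sigma}2\}$. For $\sigma\in(0,1)$ this inequality is just $\beta>n-2\sigma$, unless $(n,\beta)=(3,2)$. On $\St$ every smooth function satisfies $(F_\sigma)$, so we obtain

\begin{cor}\label{cor}
For every nonconstant positive real analytic function $K$ on $\St$ and every irrational $\sigma\in(0,1)$, the set of solutions of \eqref{main} is compact and \eqref{degree} holds.
\end{cor}

For $\sigma=1$, criterion \eqref{BC} and the accompanying estimates are due to Bahri and Coron \cite{BC}, Chang, Gursky and Yang \cite{CGY}, Schoen and Zhang \cite{SZ}, and Li \cite{Li95}. The theorem of \cite{JLX2} was extended to $\sigma\in(0,n/2)$ in \cite{JLX3}, and to $\beta\in[n-2\sigma,n)$ by Li, Tang, Wang and Zhou \cite{LTWZ}. Existence results for $\beta\le n-2\sigma$ are in \cite{ACH}. The earlier works closest to ours concern $\sigma=1$. Chen and Lin \cite{CL} allow $\beta\ge n$, and Schneider \cite{Sc} allows Morse functions on $\mathbb S^3$ whose Laplacian vanishes at critical points. The a priori estimates in these papers require that certain quantities attached to the critical points do not vanish. Theorem \ref{thm1} has no condition of this kind on $Z$.

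At an exceptional $\sigma$, compactness can fail only for special amplitudes. Put $K_\mu=1-\mu+\mu K$.

\begin{thm}\label{thm2}
Let $K$ be positive and tame, with isolated critical points. Among all $(\sigma,\mu)\in(0,n/2)\times(0,1]$ such that $K$ satisfies $(F_\sigma)$, there are only finitely many for which the solutions of \eqref{main}, with $K_\mu$ in place of $K$, are not uniformly bounded.
\end{thm}

For Morse functions on $\St$ there are no exceptions, and the index is explicit.

\begin{thm}\label{thm3}
Let $n=2$ and $\sigma\in(0,1)$.

\emph{(i)} Let $K\in C^\kappa(\St)$, $\kappa>2+2\sigma$, be a positive Morse function. Then both conclusions of Theorem \ref{thm1} hold, and $\Ind_\sigma(K)=\sum(-1)^{i(\xi)}$. Here $i(\xi)$ is the Morse index, and the sum runs over the critical points with
\[
\Delta K(\xi)<0,\qquad\mbox{or}\qquad \Delta K(\xi)=0\ \mbox{ and }\ \mathrm{p.v.}\!\int_{\St}\frac{K(\zeta)-K(\xi)}{|\zeta-\xi|^4}\ud\zeta<0 .
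\]

\emph{(ii)} There is a positive Morse function in $C^{2+2\sigma}(\St)$ (in $C^{2,1}$ if $\sigma=\frac12$) for which \eqref{main} has an unbounded sequence of solutions.
\end{thm}

For $\sigma=\frac12$, existence under a non-degeneracy condition was studied in \cite{AC}. Integrals like the one in (i) appear in \cite{CL,Sc}.

As in Chang and Yang \cite{CY} and Li \cite{Li95}, the first order force on a bubble of width $t$ is $t\nabla\Phi$. We compute the second order force. It has size $t^{n+2\sigma}$, and its coefficient is a Riesz energy which is positive unless $K$ is constant. Blow up requires the two forces to cancel, and an o-minimal argument shows that this can happen only for finitely many exponents, all of them rational. That argument is modelled on the treatment of characteristic exponents and asymptotic critical values by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}.

Section \ref{sec:ex} gives a smooth tame $K$ whose degree jumps at $\sigma=\frac12$. So, in contrast with \cite{JLX2}, the estimates cannot be locally uniform in $\sigma$. Two questions are left open. We do not know whether compactness can fail for a fixed tame $K$ satisfying $(F_\sigma)$ at a fixed $\sigma\in\E(K)$. We also do not treat points of $Z$ of order at most $\frac{n+2\sigma}2$, where the Riesz energy diverges.

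The a priori estimates are proved in Section \ref{sec:comp}, the degree formula in Section \ref{sec:deg}, and Theorem \ref{thm3} in Section \ref{sec:morse}. The facts we use about o-minimal structures are collected in Appendix \ref{app}.

\section{Proofs of Theorem \ref{thm1} (i) and Theorem \ref{thm2}}\label{sec:comp}

Throughout,
\[
s=n+2\sigma,\qquad q=\frac{2n}{n-2\sigma},\qquad q'=\frac{2n}{s}.
\]
Integrals without a domain, and the norms $\|\cdot\|_p$, refer to the uniform probability measure on $\Sn$. On $H^\sigma(\Sn)$ we use $\|v\|^2=\int vPv$, so that $\|v\|_q\le C\|v\|$. Let $\Hh$ be the space of first spherical harmonics. The operator $P$ equals $1$ on constants and $q-1$ on $\Hh$, and its other eigenvalues are larger. For a conformal map $\varphi$ let $T_\varphi v=|\det d\varphi|^{1/q}v\circ\varphi$. This is an isometry of $H^\sigma$ which takes solutions for $K$ to solutions for $K\circ\varphi$.

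Stereographic coordinates $y\in\R^n$ on $\Sn$ extend conformally to coordinates $z=(x,t)\in\R^n\times(0,\infty)$ on $B$. The measure becomes $c(1+|y|^2)^{-n}\ud y$, and $|\nabla K(y)|\le C(1+|y|)^{-2}$. We put $\varphi_z(y)=x+ty$ and $L=\log(1/t)$. Then $\Phi(z)=\int K\circ\varphi_z$. For $w>0$ define
\[
V(z,w)=\Big(\int w^q\Big)^{-1}\int\big(\nabla K(x+ty),\ y\cdot\nabla K(x+ty)\big)\,w^q\in\R^{n+1}.
\]
Thus $\nabla\Phi=V(\cdot,1)$. In particular $\Phi\in C^1(\overline B)$, with $\nabla\Phi(x,0)=(\nabla K(x),0)$. Let
\[
\varrho=1-|z|,\qquad \Psi=\Phi+\varrho^s/s ,
\]
where $|z|$ is the norm in $B$. Near $t=0$, $\varrho$ is $t$ times a smooth positive function of $(x,t)$.

We use the following consequence of the blow up analysis of Jin, Li and Xiong.

\begin{prop}[{\cite[Theorem 1.7]{JLX3}}]\label{JLX}
Let $K_i$ be bounded in $C^1(\Sn)$ (in $C^{1,1}$ if $\sigma\le\frac12$) and bounded below by a positive constant. Let them satisfy $(*)_\gamma$ on $\Sn$ with uniform constants, for some $\gamma\in(n-2\sigma,n)$. If $v_i$ solves \eqref{main} for $K_i$ and $\max v_i\to\infty$, then, along a subsequence, there are conformal maps $\varphi_i$ such that $T_{\varphi_i}v_i$ converges uniformly to a positive constant.
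\end{prop}

We may assume in addition that $T_{\varphi_i}v_i\perp\Hh$. Indeed, let $U_z=T_{\varphi_z}^{-1}1$. The function $z\mapsto\int U_z^{q-1}$ has a non-degenerate maximum at the center of $B$. Hence $z\mapsto\int (T_{\varphi_i}v_i)U_z^{q-1}$ has critical points tending to the center. Composing $\varphi_i$ with the corresponding $\varphi_z$ gives the orthogonality.

\begin{defn}\label{def:res}
Let $K$ be smooth near $x_*\in\R^n$. A sequence $(x_i,t_i)\to(x_*,0)$ is resonant, with exponent $\nu\in(n,2n)$ and coefficient $\lambda>0$, if there is $C$ such that along the sequence
\begin{align}
&-t\pa_t\Phi=(\lambda+o(1))t^\nu,\label{R1}\\
&|p_\alpha|\le CL^{-2}\quad\mbox{for }1\le|\alpha|\le n,\label{R2}\\
&|\pa_e\Phi|\le Ct^\nu\Big(|e|+\sum_{1\le|\alpha|\le n}|\pa_ep_\alpha|\Big)\quad\mbox{for all }e\in\R^n.\label{R3}
\end{align}
Here $p_\alpha(x,t)=L\,t^{|\alpha|-\nu/2}\pa^\alpha K(x)$ and $\pa_e=e\cdot\nabla_x$.
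\end{defn}

The proofs rest on two propositions. In the first one $\xi$ has a finite coordinate $x_*$. If $\xi$ is a model point, we center the coordinates at $\xi$, with axes as in \eqref{model}. Then \eqref{model} holds in these coordinates too, with all $a_j$ multiplied by $2^\beta$.

\begin{prop}\label{balance}
Let $K$ be positive, nonconstant and tame, and assume $(F_\sigma)$. Let $z_i\to\xi\in\Sn$, $\mu_i\to\mu$ in $(0,1]$, and $\theta_i\to\theta$ in $[0,1]$. Suppose that $w_i$ converges uniformly to a positive constant, that
\be\label{proj}
w_i\perp\Hh,\qquad Pw_i-(K_{\mu_i}\circ\varphi_{z_i})w_i^{q-1}\in\Hh,
\ee
and that
\be\label{zero}
\theta_iV(z_i,w_i)+(1-\theta_i)\nabla\Psi(z_i)=0 .
\ee
Then $\xi\in Z$, and $\{z_i\}$ is resonant with exponent $s$ and coefficient
\be\label{lambda}
\lambda=\theta\Lambda\frac{\mu}{K_\mu(\xi)}+(1-\theta)\Lambda',
\ee
where $\Lambda,\Lambda'>0$ depend only on $n,\sigma,K,\xi$ and the coordinates.
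\end{prop}

\begin{prop}\label{finite}
Let $K$ be tame, and center the coordinates at a point of $Z$. There is a closed ball $D$ centered at $0$ such that the exponents of the resonant sequences with $x_i\in D$ form a finite subset of $\mathbb Q$. For each $x_*\in D$, only finitely many pairs $(\nu,\lambda)$ belong to such sequences with $x_i\to x_*$.
\end{prop}

Cover $Z$ by the interiors of finitely many of these balls. We define $\E(K)$ as the set of $\sigma$ for which $n+2\sigma$ is an exponent in one of them.

\begin{proof}[Proofs of Theorem \ref{thm1} (i) and Theorem \ref{thm2}]
Let $\mu_i\to\mu$ in $(0,1]$, and let $v_i$ be solutions for $K_{\mu_i}$ with $\max v_i\to\infty$. By Proposition \ref{JLX} and the remark after it, along a subsequence there are $z_i\to\xi\in\Sn$ such that $w_i=T_{\varphi_{z_i}}v_i$ converges uniformly to a positive constant and satisfies \eqref{proj}. By \eqref{KW}, $V(z_i,w_i)=0$. Proposition \ref{balance} with $\theta_i=1$ gives $\sigma\in\E(K)$.

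So if $\sigma\notin\E(K)$, the solutions for $K_\mu$ are bounded above, uniformly for $\mu$ in compact subsets of $(0,1]$. By the integral equation they are precompact in $C(\Sn)$, their maxima are bounded below, and every limit is positive. This gives a uniform lower bound.

In Theorem \ref{thm2} the set $Z$ is finite. Unboundedness for $(\sigma,\mu)$ forces $(s,\Lambda\mu/K_\mu(\xi))$ to be one of finitely many pairs, for some $\xi\in Z$. The first entry determines $\sigma$. The second then determines $\mu$, because $\mu/K_\mu(\xi)$ is strictly increasing in $\mu$.
\end{proof}

To prove Proposition \ref{balance} we first recall the behavior of $\Phi$ at model points (cf.\ \cite[Section 6]{Li95}).

\begin{lem}\label{lem:model}
Near a model point, $|\nabla\Phi(x,t)|\ge c(|x|+t)^{\beta-1}$. If $(x,t)\to0$ with $\nabla_x\Phi=o(|\pa_t\Phi|)$, then $\pa_t\Phi=(b\sum a_j+o(1))t^{\beta-1}$, where $b=\beta\int|y_1|^\beta$.
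\end{lem}

\begin{proof}
Let $G(x,t)=\sum a_j\int|x_j+ty_j|^\beta$. Since $|\nabla K(y)|\le C|y|^{\beta-1}$ on $\R^n$ and $\beta<n$, dominated convergence gives $\nabla\Phi=\nabla G+o((|x|+t)^{\beta-1})$. The $j$-th integral is even and strictly convex in $x_j$, so $\nabla_xG$ vanishes only for $x=0$. There $\pa_tG=b\,t^{\beta-1}\sum a_j$. Both claims follow by homogeneity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balance}]
We drop the index $i$. For unit vectors $e\in\R^n$ put
\[
k=K(x+ty)-K(x),\qquad g_e=\pa_eK(x+ty)-\pa_eK(x),\qquad g_0=ty\cdot\nabla K(x+ty).
\]
These functions of $y$ are uniformly bounded and tend to $0$ pointwise.

\emph{Step 1: linearization.} Write $w=a(1+\psi)$ with $a=\int w$. Then $\psi\to0$ uniformly and $\psi=\Pi\psi$, where $\Pi$ projects onto the spherical harmonics of degree at least $2$. Integrating \eqref{proj} gives $a^{q-2}K_{\mu_i}(x)\to1$. Hence $m:=a^{q-2}\mu_i\to\mu/K_\mu(\xi)$. Applying $\Pi$ to \eqref{proj} gives
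\[
(P-q+1)\psi=m\Pi k+\Pi h,\qquad |h|\le C(|k|+o(1))|\psi| .
\]
By H\"older's inequality $\|h\|_{q'}=o(\|\psi\|)$. Since $P-q+1$ is coercive on the range of $\Pi$,
\be\label{psi}
\psi=m(P-q+1)^{-1}\Pi k+o(\|\psi\|)\ \mbox{ in }H^\sigma,\qquad \|\psi\|\le C(n,\sigma)\,m\|k\|_{q'} .
\ee
From $(1+\psi)^q=1+q\psi+O(\psi^2)$ and $\int\psi=0$ we get
\be\label{V}
\begin{split}
(V-\nabla\Phi)\cdot(e,0)&=q\int g_e\psi+O(\|\psi\|_2^2),\\
(V-\nabla\Phi)\cdot(0,t)&=q\int g_0\psi+O(\|\psi\|_2^2).
\end{split}
\ee
Also $\nabla_x\varrho^s=O(t^s)$, and $t\pa_t(\varrho^s/s)=(\Lambda'+o(1))t^s$ with $\Lambda'>0$. Thus \eqref{zero} yields
\begin{align}
|\pa_e\Phi|&\le C\big(\|g_e\|_{q'}\|\psi\|+\|\psi\|_2^2+t^s\big),\label{hor}\\
-t\pa_t\Phi&=\theta_i\,q\int g_0\psi+\big((1-\theta)\Lambda'+o(1)\big)t^s+O(\|\psi\|_2^2).\label{ver}
\end{align}
By \eqref{hor}, $\xi$ is a critical point of $K$.

\emph{Step 2: $\xi\in Z$.} Suppose that $\xi$ is a model point, and let $\omega=t(|x|+t)^{\beta-1}$. The functions $k$, $g_0$ and $tg_e$ are bounded by $C\omega(1+|y|)^\beta$, and $(1+|y|)^\beta$ is integrable. By dominated convergence the squares of their $L^2$ norms are $o(\omega)$. Since $q'<2$ and $t^s=o(\omega)$, \eqref{psi}, \eqref{hor} and \eqref{ver} give $t|\nabla\Phi|=o(\omega)$. This contradicts Lemma \ref{lem:model}.

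\emph{Step 3: proof of \eqref{R2} and \eqref{R3}.} Fix $\gamma$ with $s/2<\gamma<[s/2]+1\le n$ such that $(*)_\gamma$ holds near $\xi$. A direct computation gives
\be\label{mono}
\big\|\min\{1,|ty|^j\}\big\|_{q'}\le\begin{cases}CLt^j,&0<j\le s/2,\\ Ct^{s/2},&j>s/2.\end{cases}
\ee
Now let $\omega=t|\nabla K(x)|$. By $(*)_\gamma$ and Young's inequality,
\be\label{young}
t^j|\nabla^jK(x)|\le\va\omega+C_\va t^\gamma\quad\mbox{for }2\le j<\gamma\mbox{ and every }\va>0 .
\ee
Taylor's formula gives, for all $\eta\in\R^n$,
\be\label{taylor}
|\nabla K(x+\eta)-\nabla K(x)|\le C\sum_{2\le j<\gamma}|\nabla^jK(x)||\eta|^{j-1}+C|\eta|^{\gamma-1}.
\ee
Integrating this with $\eta=ty$ and using \eqref{young}, we obtain $\omega\le2t|\nabla_x\Phi|+Ct^\gamma$. On the other hand, Taylor's formula, \eqref{mono} and \eqref{young} give $\|k\|_{q'}\le C(L\omega+t^{s/2})$. By \eqref{psi} and \eqref{hor},
\[
t|\nabla_x\Phi|\le C(tL\omega+t^{1+s/2}).
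\]
Hence $\omega\le Ct^\gamma$. It follows that
\be\label{small}
t^j|\nabla^jK(x)|\le Ct^\gamma\quad(1\le j<\gamma),\qquad \|k\|_{q'}+\|\psi\|\le Ct^{s/2}.
\ee
This proves \eqref{R2} with $\nu=s$, the case $|\alpha|>\gamma$ being trivial. Taylor's formula for $\pa_eK$ and \eqref{mono} give
\[
\|g_e\|_{q'}\le CL\sum_{1\le|\alpha|\le s/2}t^{|\alpha|}|\pa^\alpha\pa_eK(x)|+Ct^{s/2}.
\]
With \eqref{hor} and \eqref{small} this proves \eqref{R3}, even with the sum restricted to $|\alpha|\le s/2$.

\emph{Step 4: proof of \eqref{R1}.} By \eqref{taylor} and \eqref{small},
\be\label{dom}
|k|+|g_0|\le C\min\{1,(t+|ty|)^\gamma\}.
\ee
So $t^{-s/2}k$ tends to $0$ pointwise. Being bounded in $L^{q'}$, it tends to $0$ weakly in $H^{-\sigma}$. Comparing eigenvalues shows that $(P-q+1)^{-1}\Pi-P^{-1}$ is compact from $H^{-\sigma}$ to $H^\sigma$. Therefore \eqref{psi} and the compactness of $H^\sigma\subset L^2$ give
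\[
\|\psi-mP^{-1}k\|=o(t^{s/2}),\qquad\|\psi\|_2=o(t^{s/2}).
\]
Since $\|g_0\|_{q'}\le Ct^{s/2}$ by \eqref{dom} and \eqref{mono}, it remains to evaluate $\int g_0P^{-1}k$.

Let
\[
\mathscr D(f,\tilde f)=\iint_{\R^n\times\R^n}\frac{f(\eta)\tilde f(\eta')}{|\eta-\eta'|^{n-2\sigma}}\ud\eta\ud\eta' .
\]
This form is positive definite on $L^{q'}(\R^n)$, and it is continuous by the Hardy--Littlewood--Sobolev inequality. Writing the kernel of $P^{-1}$ in coordinates and substituting $\eta=ty$, we find
\[
\int g_0P^{-1}k=c_1t^s\mathscr D(f_i,\tilde f_i),\qquad f_i=\frac{K(x+\eta)-K(x)}{(t^2+|\eta|^2)^{s/2}},\quad \tilde f_i=\frac{\eta\cdot\nabla K(x+\eta)}{(t^2+|\eta|^2)^{s/2}},
\]
with $c_1=c_1(n,\sigma)>0$. By \eqref{dom}, both functions are bounded by $C\min\{|\eta|^{\gamma-s},|\eta|^{-s}\}$. This bound belongs to $L^{q'}(\R^n)$ because $\gamma>s/2$. Hence, in $L^{q'}(\R^n)$,
\[
f_i\to f:=\frac{K(x_*+\eta)-K(x_*)}{|\eta|^s},\qquad \tilde f_i\to\eta\cdot\nabla f+sf .
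\]
Differentiating $\mathscr D(f(\tau\cdot),f(\tau\cdot))=\tau^{-s}\mathscr D(f,f)$ at $\tau=1$ gives $\mathscr D(f,\eta\cdot\nabla f)=-\frac s2\mathscr D(f,f)$. Thus $\mathscr D(f_i,\tilde f_i)\to\frac s2\mathscr D(f,f)$. This limit is positive, because $K$ is not constant. Now \eqref{ver} gives \eqref{R1} and \eqref{lambda}, with $\Lambda=\frac12c_1qs\,\mathscr D(f,f)$.
\end{proof}

For Proposition \ref{finite} we need the form of $\Phi$ at the boundary.

\begin{lem}\label{lem:log}
If $K$ is smooth (resp.\ analytic) near $0$, then $\Phi=A_0+A_1\log t$ near $(0,0)$, with $A_0,A_1$ smooth (resp.\ analytic) in a full neighborhood of $(0,0)$.
\end{lem}

\begin{proof}
We have $\Phi=ct^n\int_{\R^n}K(y)(t^2+|y-x|^2)^{-n}\ud y$. Fix a small $r_0$, and let $|x|,t<r_0/2$. The region $|y|>2r_0$ contributes an analytic function. The region between the spheres $|y-x|=r_0$ and $|y|=2r_0$ contributes a smooth (analytic) function. To see this, parametrize it by $y=(1-\tau)x+(1+\tau)r_0\vartheta$, with $0\le\tau\le1$ and $\vartheta\in\mathbb S^{n-1}$.

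The mean of $K$ over $|y-x|=r$ is even in $r$. So it equals $N(x,r^2)$, with $N$ smooth (analytic) near the origin. Taylor's formula in the second variable at $-t^2$ gives
\[
N(x,r^2)=\sum_{j<n}N_j(x,t)(r^2+t^2)^j+(r^2+t^2)^nN_n(x,t,r),
\]
with smooth (analytic) coefficients. Up to a smooth (analytic) function, the region $|y-x|<r_0$ therefore contributes
\[
c\sum_{j<n}N_j(x,t)\,t^{2j}\int_0^{r_0/t}(1+\tau^2)^{j-n}\tau^{n-1}\ud\tau .
\]
Expanding the integrand at infinity shows that the last integral is $c_j+c_j'\log t+t^{n-2j}h_j(t)$, with $h_j$ analytic at $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
\emph{Step 1: reduction to analytic data.} Suppose that $K$ is smooth and of finite type near $0$, and let $D$ be small. Along a resonant sequence, \eqref{R3} gives $\nabla_x\Phi=O(t)$. Also $\nabla_x\Phi=\nabla K(x)+O(t)$. Hence $|x|\le Ct^{1/N}$. Replace $A_0,A_1,K$ by their Taylor polynomials at the origin, of a large degree depending only on $n$ and $N$. Along the sequence, these functions and their derivatives of order at most $n+1$ change by $O(t^{2n+1})$. So \eqref{R1}--\eqref{R3} persist, with the same $\nu$ and $\lambda$.

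It is therefore enough to treat conditions \eqref{R1}--\eqref{R3} when $\Phi=A_0+A_1\log t$ and $A_0,A_1,K$ are arbitrary functions analytic near $D\times[0,t_0]$. We use no relation between $\Phi$ and $K$ below.

\emph{Step 2: finiteness.} In this step ``definable'' refers to $\R_{\rm an,exp}$. The set of triples $(\nu,\lambda,x_*)$ which belong to resonant sequences is definable. Let $\tau\mapsto(\nu,\lambda,x_*)(\tau)$ be a definable $C^1$ arc in this set. We claim that, for all but finitely many $\tau$,
\be\label{claim}
\nu'=0,\qquad |\lambda'|\le C(\tau)|x_*'| .
\ee
An infinite definable set contains a nonconstant arc. By definable choice, the claim thus implies both finiteness statements.

Choose the constant $C(\tau)$ in Definition \ref{def:res} definably. For given $(\tau,t)$, consider the infimum of $|x-x_*|+|t^{1-\nu}\pa_t\Phi+\lambda|$ over all $x\in D$ satisfying \eqref{R2} and \eqref{R3}. Its lower limit as $t\to0$ is $0$, so by monotonicity its limit is $0$. Definable choice gives a definable map $x(\tau,t)$ such that, for each $\tau$, $x(\tau,t)\to x_*(\tau)$ and \eqref{R1}--\eqref{R3} hold as $t\to0$. Put
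\[
\bar\Phi(\tau,t)=\Phi(x(\tau,t),t),\qquad \bar p_\alpha(\tau,t)=p_\alpha(x(\tau,t),t),
\]
where $p_\alpha$ is formed with $\nu(\tau)$.

First fix $\tau$ and take $e=t\pa_tx$. By (A1), $e\to0$ and $t\pa_t\bar p_\alpha\to0$. Moreover $\pa_ep_\alpha=t\pa_t\bar p_\alpha+O(|\bar p_\alpha|)\to0$. So \eqref{R3} and \eqref{R1} give
\[
t\pa_t\bar\Phi=\pa_e\Phi+t\pa_t\Phi=-(\lambda+o(1))t^\nu .
\]
Thus $\bar\Phi$ has a finite limit $c(\tau)$, and
\[
W(\tau,t):=t^{-\nu}\big(c(\tau)-\bar\Phi(\tau,t)\big)\to\lambda/\nu>0 .
\]

Next take $e=\pa_\tau x$. By (A2), for all but finitely many $\tau$ we have, as $t\to0$,
\[
e\to x_*',\qquad\pa_\tau\bar p_\alpha\to0,\qquad\pa_\tau\bar\Phi\to c',\qquad\pa_\tau W\to(\lambda/\nu)' .
\]
By \eqref{R2}, $\pa_ep_\alpha=\pa_\tau\bar p_\alpha-\frac12\nu'L\bar p_\alpha\to0$. Hence \eqref{R3}, applied to $\pa_\tau\bar\Phi=\pa_e\Phi$, gives
\[
\limsup_{t\to0}t^{-\nu}|\pa_\tau\bar\Phi|\le C|x_*'| .
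\]
In particular $c'=0$, and therefore
\[
\pa_\tau W=\nu'LW-t^{-\nu}\pa_\tau\bar\Phi .
\]
The left side and the last term are bounded, while $LW\to\infty$. So $\nu'=0$, and then $|\lambda'|/\nu\le C|x_*'|$. This is \eqref{claim}.

\emph{Step 3: rationality.} Suppose that a resonant sequence has an irrational exponent $\nu$. Regard $L$ as a variable independent of $t$ in the expressions
\[
t\pa_t\Phi=t\pa_tA_0+A_1-Lt\pa_tA_1,\qquad\pa_e\Phi=\pa_eA_0-L\pa_eA_1 .
\]
Let $S$ be the set of $(L,t,u)$ with $L\ge1$, $0<t\le t_0$ and $u>0$ for which some $x\in D$ satisfies
\begin{gather*}
-t\pa_t\Phi=u,\qquad L^3t^{|\alpha|}|\pa^\alpha K|\le Cu^{1/2}\quad(1\le|\alpha|\le n),\\
|\pa_e\Phi|\le C\Big(u|e|+u^{1/2}L\sum_{1\le|\alpha|\le n}t^{|\alpha|}|\pa_e\pa^\alpha K|\Big)\quad(e\in\R^n).
\end{gather*}
This set is definable in $\R_{\rm an}$. For a suitable $C$ it contains points $(L_i,t_i,u_i)$ with $L_i=\log(1/t_i)$ and $u_i\sim\lambda t_i^\nu$. After passing to a subsequence, they lie in one cell of $S$. This cell is a graph $u=\phi(L,t)$ or a band $\phi_1(L,t)<u<\phi_2(L,t)$.

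By (A3), along a further subsequence, each of these functions is $0$, is $+\infty$, or equals $t_i^{r+o(1)}$ with $r\in\mathbb Q$. As $\nu$ is irrational, the cell is a band, and for every $\tilde\nu$ close to $\nu$ it contains $(L_i,t_i,t_i^{\tilde\nu})$ for large $i$. A convergent subsequence of the corresponding points $x$ gives a resonant sequence with exponent $\tilde\nu$. So there are infinitely many exponents, contrary to Step 2.
\end{proof}

\section{Proof of Theorem \ref{thm1} (ii)}\label{sec:deg}

We compute the degree for $K_\mu$ with $\mu$ small but fixed, by the finite dimensional reduction of \cite{CY,Li95,JLX2}. Let
\[
\mathscr F(v)=v-P^{-1}(K_\mu v^{q-1}),\qquad J(v)=\frac12\|v\|^2-\frac1q\int K_\mu v^q ,
\]
so that $\mathscr F$ is the $H^\sigma$ gradient of $J$. For a small $\va>0$ and $B_r=\{|z|<r\}$, put
\[
\mathcal N_r=\{T_{\varphi_z}^{-1}w:\ z\in B_r,\ w\in C(\Sn),\ w\perp\Hh,\ \|w-1\|_\infty<\va\}.
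\]

\begin{lem}\label{lem:red}
Let $K\in C^1(\Sn)$ and let $\mu>0$ be small. For every $z\in B$, \eqref{proj} has a unique solution $w_z$ with $\|w_z-1\|_\infty\le\va$. It converges uniformly to a positive constant as $z\to\xi\in\Sn$. The function $j(z)=J(T_{\varphi_z}^{-1}w_z)$ is smooth and has the following properties.

\emph{(a)} $\nabla j(z)$ is a negative multiple of $V(z,w_z)$.

\emph{(b)} $\mathscr F(T_{\varphi_z}^{-1}w_z)=0$ if and only if $\nabla j(z)=0$.

\emph{(c)} If $\nabla j\ne0$ on $\pa B_r$, then $\deg(\mathscr F,\mathcal N_r,0)=-\deg(\nabla j,B_r,0)$.
\end{lem}

\begin{proof}
The operator $I-(q-1)P^{-1}$ is invertible on $C(\Sn)\cap\Hh^\perp$, with exactly one negative eigenvalue. Since $\|K_\mu\circ\varphi_z-1\|_\infty\le C\mu$, the implicit function theorem gives $w_z=1+O(\mu)$ and its uniqueness, uniformly in $z$. By \eqref{proj}, the family $\{w_z\}$ is precompact in $C(\Sn)$. Any limit as $z\to\xi$ solves \eqref{proj} with a constant coefficient, so it is constant by uniqueness.

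We have $j(z)=\frac12\|w_z\|^2-\frac1q\int(K_\mu\circ\varphi_z)w_z^q$. The derivatives of $w_z$ are orthogonal to $\Hh$, so by \eqref{proj} they do not contribute to $\nabla j$. This gives (a).

For $v\in\mathcal N_r$, the point $z=z(v)$ is the locally unique, non-degenerate critical point of $z\mapsto\int vU_z^{q-1}$. It is unique, because two admissible points $z$ are close in the hyperbolic metric. Thus $\mathcal N_r$ is a tubular neighborhood of $\{U_z:z\in B_r\}$ in $C(\Sn)$, with a smooth projection $v\mapsto z(v)$. On the fiber over $z$, the only critical point of $J$ is $T^{-1}_{\varphi_z}w_z$. It is non-degenerate with Morse index $1$, and hence depends smoothly on $z$. This gives the smoothness of $j$ and (b).

For (c), take a small regular value $b\in\R^{n+1}$ of $\nabla j$, and replace $J$ by $J-b\cdot z(v)$. This changes $\mathscr F$ by a small compact map. The zeros of the new map are non-degenerate, and they correspond to the critical points of $j-b\cdot z$, with the Morse index raised by one. The Leray--Schauder index of a non-degenerate zero of Morse index $l$ is $(-1)^l$. Summation gives (c).
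\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
By the uniform bounds of Section \ref{sec:comp}, the degree in \eqref{degree} does not change if $K$ is replaced by $K_\mu$, $0<\mu\le1$, and $C$ is enlarged.

If $\mu$ is small, every solution for $K_\mu$ has the form $T^{-1}_{\varphi_z}w_z$. To see this, let $v_i$ be solutions with $\mu_i\to0$. If they are unbounded, we apply Proposition \ref{JLX}. If they are bounded, a subsequence converges uniformly to a solution for $K\equiv1$, which is some $U_z$ by \cite{CLO,Li04}. In both cases, along a subsequence, $T_{\varphi_i}v_i\to1$ uniformly and $T_{\varphi_i}v_i\perp\Hh$ for suitable $\varphi_i$. The assertion follows from the uniqueness of $w_z$.

Fix such a $\mu$. Since $\sigma\notin\E(K)$, Proposition \ref{balance} and Lemma \ref{lem:red} (a) show that no convex combination of $\nabla j$ and $-\nabla\Psi$ vanishes near $\pa B$. For $r$ close to $1$, all solutions therefore lie in $\mathcal N_r$, and the degree in \eqref{degree} equals
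\[
-\deg(\nabla j,B_r,0)=-\deg(-\nabla\Psi,B_r,0).
\]
At $r\zeta\in\pa B_r$, the field $-\nabla\Psi$ points inward exactly when $\zeta\in\Omega_r$. Its tangential part is a positive multiple of $-\nabla\Phi_r$. In particular $\nabla\Phi_r\neq0$ on $\pa\Omega_r$. By Morse's formula \cite{Mo}, the index of a vector field in $B_r$ plus the index of its tangential part on the inward region is $\chi(B_r)=1$. So $\deg(-\nabla\Psi,B_r,0)=1-\Ind_\sigma(K)$. This proves \eqref{degree} and the independence of $r$.

Finally, $\Phi_r\to K$ in $C^1$. So the zeros of $-\nabla\Phi_r$ near a model point $\xi$ have total index $(-1)^{n-i(\xi)}$. At these zeros $\nabla_x\Phi=O(t|\pa_t\Phi|)$. Since $\beta<s$, Lemma \ref{lem:model} shows that all of them lie in $\Omega_r$ if $\sum a_j<0$, and none does if $\sum a_j>0$. This proves the last statement of the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:morse}

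Let $n=2$, so that $s=2+2\sigma\in(2,4)$. If $M(x,r)$ is the mean of $K$ over the circle $|y-x|=r$, then
\be\label{means}
t\pa_t\Phi(x,t)=\int_0^\infty\big(M(x,r)-K(x)\big)\frac{4t^2r(r^2-t^2)}{(r^2+t^2)^3}\ud r .
\ee

\begin{proof}[Proof of Theorem \ref{thm3} (i)]
We may assume that $\kappa<4$ and $\kappa\ne3$. Put $a=\min\{1,\kappa-2\}$, and center the coordinates at a critical point $\xi$. We have $M(0,r)-K(0)=\frac14\Delta K(0)r^2+O(r^\kappa)$. So \eqref{means} gives
\be\label{axis}
t\pa_t\Phi(0,t)=\begin{cases}\Delta K(0)\,t^2L+O(t^2),&\Delta K(0)\ne0,\\[1mm] 4Et^2+O(t^\kappa),&\Delta K(0)=0.\end{cases}
\ee
Here $E=\int_0^\infty(M(0,r)-K(0))r^{-3}\ud r$ is a positive multiple of the principal value in the theorem.

Suppose that $(x,t)\to0$ with $|\nabla_x\Phi|\le Ct^2L$. Since
\[
|\nabla K(x+\eta)+\nabla K(x-\eta)-2\nabla K(x)|\le C\min\{1,|\eta|^{1+a}\},
\]
we have $\nabla_x\Phi=\nabla K(x)+O(t^{1+a}L)$. As $\xi$ is non-degenerate, $|x|\le Ct^{1+a}L$. Moreover, $M(x,r)-K(x)$ differs from $M(0,r)-K(0)$ by at most $C|x|^a\min\{1,r^2\}$. Hence
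\be\label{offaxis}
t\pa_t\Phi(x,t)=t\pa_t\Phi(0,t)+O(t^2L|x|^a)=t\pa_t\Phi(0,t)+O(t^\kappa).
\ee

Steps 3 and 4 of the proof of Proposition \ref{balance} give \eqref{R1}, and \eqref{R3} with $|\alpha|\le s/2$, using only $(*)_\gamma$ and $K\in C^{1+\gamma}$. Both hold here for $1+\sigma<\gamma<\min\{2,\kappa-1\}$. A sequence as in that proposition would therefore satisfy $\nabla_x\Phi=O(t^{2+\sigma}L)$ and $-t\pa_t\Phi\sim\lambda t^s$ with $\lambda>0$. By \eqref{axis} and \eqref{offaxis} this is impossible, since $2<s<\kappa$. The absence of such sequences is all that was used to prove the bounds and \eqref{degree}.

At a critical point of $\Phi_r$ we have $\nabla_x\Phi=O(t|\pa_t\Phi|)=O(t^2L)$. By \eqref{axis} and \eqref{offaxis}, the critical points near $\xi$ lie in $\Omega_r$ exactly when $\Delta K(0)<0$, or $\Delta K(0)=0$ and $E<0$. Their total index is $(-1)^{i(\xi)}$.
\end{proof}

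\begin{proof}[Proof of Theorem \ref{thm3} (ii)]
Use coordinates centered at the south pole. Choose $p\in C^\infty(0,\infty)$ which vanishes for large $r$, equals $r^s\sin\log r$ for small $r$, and satisfies $\int_0^\infty p(r)r^{-3}\ud r=0$. For small $\delta>0$,
\[
K=1+\tfrac12(\zeta_1^2-\zeta_2^2)+\delta p(|y|)
\]
is a positive Morse function of the stated regularity, and $M(0,r)-K(0)=\delta p(r)$.

We may subtract $4t^2r^{-3}$ from the kernel in \eqref{means}. With $\varsigma=s+\sqrt{-1}$, this gives
\[
t\pa_t\Phi(0,t)=\delta\operatorname{Im}\big(b(\varsigma)t^\varsigma\big)+O(t^4),
\]
where
\[
b(\varsigma)=\int_0^\infty r^\varsigma\Big(\frac{4r(r^2-1)}{(1+r^2)^3}-\frac4{r^3}\Big)\ud r=\frac{\pi\varsigma^2}{2\sin(\pi\varsigma/2)}\neq0 .
\]
The last formula follows by analytic continuation from the strip $|\operatorname{Re}\varsigma|<2$. There, the integral without the subtracted term equals $\varsigma\int_0^\infty u^{\varsigma/2}(1+u)^{-2}\ud u$.

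Now apply Lemma \ref{lem:red} to $K_\mu$ at $z=(0,t)$. Here $|k|+|g_0|\le C\min\{1,|ty|^2\}$, and $2>s/2$. Formulas \eqref{psi} and \eqref{V} do not rely on \eqref{zero}. Together with \eqref{mono} they give, for small $t$,
\[
|V(z,w_z)\cdot(0,t)-t\pa_t\Phi(0,t)|\le C\mu t^s ,
\]
with $C$ independent of $\mu$. So for a small fixed $\mu$, $\pa_tj(0,t)$ changes sign infinitely often as $t\to0$. Since $K(-y)=K(y)$, we also have $\nabla_xj(0,t)=0$. Thus $j$ has critical points $z_i=(0,t_i)$ with $t_i\to0$. The corresponding solutions for the Morse function $K_\mu$ are at least $(1-\va)U_{z_i}$, and so are unbounded.
\end{proof}

\section{Two examples}\label{sec:ex}

In the first example the critical points on the nodal set are the ones which violate the usual non-degeneracy condition.

\begin{prop}
Let $K=1+Y>0$ on $\St$, where $Y$ is a nonconstant spherical harmonic. For $\sigma\in(0,1)\setminus\E(K)$, $\Ind_\sigma(K)$ is the Euler characteristic of $\{Y>0\}$.
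\end{prop}

\begin{proof}
By rotation invariance, $\Phi(r\zeta)=1+\phi(r)Y(\zeta)$ with $\phi(r)\to1$. Formula \eqref{axis} at a maximum point of $Y$ shows that $\phi'(r)$ is comparable to $(1-r)\log\frac1{1-r}$. So $\Omega_r=\{Y>\va_r\}$ with $0<\va_r\to0$. For $r$ close to $1$, $Y$ has no critical value in $(0,\va_r]$, and $-\nabla Y$ points outward on $\pa\Omega_r$. The Poincar\'e--Hopf theorem gives the claim.
\end{proof}

The second example shows that exceptional exponents occur.

\begin{prop}
There are a smooth positive tame function $K$ on $\St$ and an integer $d$ such that, for $\sigma\notin\E(K)$, the degree in \eqref{degree} is $d$ if $\sigma<\frac12$ and $d-1$ if $\sigma>\frac12$. The solutions of \eqref{main} are not bounded uniformly for $\sigma$ in any neighborhood of $\frac12$.
\end{prop}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. If $K$ is smooth and equals $1+\operatorname{Re}y^3$ for $|y|<3r_0$, the mean value property gives, near the origin,
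\[
\Phi=1+\operatorname{Re}x^3+t^2h(x)+t^4\tilde h(x,t),\qquad h(x)=\frac1\pi\int_{|y-x|>r_0}\frac{K(y)-K(x)}{|y-x|^4}\ud y ,
\]
with $\tilde h$ smooth.

Start from $1+\chi(|y|)\operatorname{Re}y^3>0$, where $\chi$ is a cutoff equal to $1$ on $[0,4r_0]$. By symmetry, $h(0)=0$ and $\nabla h(0)=0$ for this function. A small perturbation in $|y|>3r_0$ makes all critical points other than $0$ non-degenerate. The functions $|y|^{-4}$, $y_1|y|^{-6}$ and $y_2|y|^{-6}$ are linearly independent on the annulus $3r_0<|y|<4r_0$, where $\nabla K\ne0$. So a second small perturbation, supported there, achieves $h(0)=0$ and $\nabla h(0)=(-b,0)$ with $b>0$, without creating critical points. The resulting $K$ is tame.

The critical points of $\Phi_r$ near $0$ satisfy $|x|=O(t)$. Near $0$, the sphere $\pa B_r$ is a graph $t=t_0(1+O(|x|^2))$. With $x=t_0X$, we have
\[
t_0^{-3}(\Phi_r-1)\to\operatorname{Re}X^3-bX_1\quad\mbox{in }C^2_{\rm loc}\mbox{ as }r\to1 .
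\]
So there are exactly two such critical points. Both are saddles, with $X\to\pm\sqrt{b/3}$, and at them $t\pa_t\Phi\sim\mp2b\sqrt{b/3}\,t^3$. Neither lies in $\Omega_r$ if $s<3$, and exactly one does if $s>3$. By Section \ref{sec:morse}, the contributions of the other critical points do not depend on $\sigma$. This proves the first claim. The second follows from the homotopy invariance of the degree with respect to $\sigma$.
\end{proof}

\appendix

\section{O-minimal structures}\label{app}

The structure $\R_{\rm an}$ is the real field together with the restrictions of real analytic functions to compact boxes, and $\R_{\rm an,exp}$ is obtained by adding the exponential function. Both are o-minimal \cite{DM}: every definable subset of $\R$ is a finite union of points and intervals. Consequently \cite{vdD}:
\begin{itemize}
\item definable functions of one variable are piecewise monotone and $C^1$;
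\item definable sets split into finitely many cells, on which given definable functions are $C^1$;
\item every definable family of nonempty sets has a definable choice function.
\end{itemize}
We use three further facts.

\medskip\noindent
(A1) \emph{If $f(t)$ is definable and has a finite limit as $t\to0^+$, then $tf'(t)\to0$.}

Indeed, $tf'$ has a limit in $[-\infty,\infty]$, and a nonzero limit would make $f$ unbounded.

\medskip\noindent
(A2) \emph{If $f(\tau,t)$ is definable and $f(\tau,t)\to f_0(\tau)\in\R$ as $t\to0^+$ for each $\tau$ in an interval, then $\pa_\tau f(\tau,t)\to f_0'(\tau)$ for all but finitely many $\tau$.}

Otherwise the assertion fails on an interval. By cell decomposition there is then a rectangle $I\times(0,t_1)$ on which $f-f_0$ is $C^1$, and $\pa_\tau(f-f_0)$ has constant sign and is bounded away from $0$. Integration in $\tau$ contradicts $f-f_0\to0$.

\medskip\noindent
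(A3) \emph{Let $\phi(L,t)$ be definable in $\R_{\rm an}$, let $t_i\to0^+$, and let $L_i=\log(1/t_i)$. Along a subsequence, either $\phi(L_i,t_i)=0$, or $|\phi(L_i,t_i)|=t_i^{r+o(1)}$ with $r\in\mathbb Q$.}

By the preparation theorem for subanalytic functions \cite{LR}, the domain splits into finitely many sets on each of which $\phi=a(L)|t-b(L)|^rU(L,t)$. Here $r\in\mathbb Q$, the functions $a,b$ are definable in $\R_{\rm an}$, and $U$ lies between two positive constants. For large $L$, each of $a$ and $b$ is zero or asymptotic to a nonzero multiple of a rational power of $L$. Since $L_i=t_i^{o(1)}$, the assertion follows, with exponent $r$ if $b=0$ and exponent $0$ otherwise.

\begin{thebibliography}{99}

\bibitem{AC} W. Abdelhedi and H. Chtioui, \emph{On a Nirenberg-type problem involving the square root of the Laplacian}, J. Funct. Anal. 265 (2013), 2937--2955.

\bibitem{ACH} W. Abdelhedi, H. Chtioui and H. Hajaiej, \emph{A complete study of the lack of compactness and existence results of a fractional Nirenberg equation via a flatness hypothesis, I}, Anal. PDE 9 (2016), 1285--1315.

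\bibitem{BC} A. Bahri and J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Prescribing scalar curvature on $S^n$, part 1: apriori estimates}, J. Differential Geom. 57 (2001), 67--171.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

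\bibitem{JLX1} T. Jin, Y.Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{JLX2} T. Jin, Y.Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part II: existence of solutions}, Int. Math. Res. Not. (2015), 1555--1589.

\bibitem{JLX3} T. Jin, Y.Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{KMP} K. Kurdyka, T. Mostowski and A. Parusi\'nski, \emph{Proof of the gradient conjecture of R. Thom}, Ann. of Math. 152 (2000), 763--792.

\bibitem{LTWZ} Y. Li, Z. Tang, H. Wang and N. Zhou, \emph{Unified results of compactness and existence for prescribing fractional $Q$-curvatures problem}, arXiv:2210.06967.

\bibitem{Li95} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, part I}, J. Differential Equations 120 (1995), 319--410.

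\bibitem{Li04} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem{Mo} M. Morse, \emph{Singular points of vector fields under general boundary conditions}, Amer. J. Math. 51 (1929), 165--178.

\bibitem{Sc} M. Schneider, \emph{Prescribing scalar curvature on $S^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 563--587.

\bibitem{SZ} R. Schoen and D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\end{thebibliography}

\end{document}
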